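# A short proof of the criticality theorem for reversible quadratic centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the quadratic centers $X_\nu=-y(1-x)\partial_x+(x+Dx^2+Fy^2)\partial_y$, with $\nu=(D,F)$. For all $\nu$ outside two segments, Marín and Villadelprat determined how many critical periodic orbits bifurcate from the outer boundary of the period annulus. We give a short, self-contained proof of their whole theorem, including the cases they take from earlier papers. The period is an Abel integral of the width of a potential well, and we read its behaviour from the two ends of the well. No normal forms, Dulac maps or computer algebra are needed.

## 1. Introduction and main result

The closed orbits around a center of a planar vector field fill a maximal punctured neighbourhood $\mathscr P$, the *period annulus*. In $\mathbb{RP}^2$ its boundary consists of the center and a compact set $\Pi$, the *outer boundary*. Labelling the orbits by a transversal turns their period into a function $P(s)$. An orbit is *critical* if it corresponds to an isolated zero of $P'$.

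Chicone conjectured that a quadratic center has at most two critical orbits. The main case is the center at the origin of Loud's family
$$X_\nu=-y(1-x)\partial_x+(x+Dx^2+Fy^2)\partial_y,\qquad \nu=(D,F)\in\mathbb R^2 .$$
Chicone and Jacobs [2] counted the critical orbits that are born at the center. We are concerned with those born at $\Pi$.

**Definition 1.1.** Let $d_H$ be the Hausdorff distance in $\mathbb{RP}^2$. The *criticality* at the outer boundary is
$$\mathrm{Crit}(\nu_0)=\inf_{\delta>0}\ \sup_{|\nu-\nu_0|\le\delta}\#\{\text{critical orbits }\gamma\subset\mathscr P_\nu:\ d_H(\gamma,\Pi_{\nu_0})\le\delta\}.$$
A parameter $\nu_0$ is *regular at the interior* if every $s_0$ has neighbourhoods $I_\nu$, varying continuously with $\nu\approx\nu_0$, and an isotopy $I_\nu\to I_{\nu_0}$ that is the identity at $\nu_0$ and preserves $\operatorname{sgn}P'\in\{-1,0,1\}$. Otherwise it is a *local bifurcation value at the interior*.

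For $1<F<\frac32$ and $-F<D<0$, the derivative of the period along the positive $x$-axis has a finite limit at $\Pi_\nu$. This limit vanishes on an analytic graph $D=\mathcal G(F)$ (see [10]; we reprove this in Lemma 3.4). Put $\mathcal G(F)=-\frac12$ on $[\frac12,1]$ and $\mathcal G(F)=-F$ on $[\frac32,2]$. Define $\nu_\star=(\mathcal G(\frac43),\frac43)$ and
$$\Gamma_B=\{D=\mathcal G(F),\ \tfrac12\le F\le2\}\ \cup\ [-\tfrac12,0]\times\{\tfrac12\}\ \cup\ \{0\}\times[\tfrac12,2]\ \cup\ [-2,0]\times\{2\}.$$

**Theorem A** (Marín and Villadelprat [14])**.**

- (a) $\mathrm{Crit}=0$ *outside* $\Gamma_B\cup\{-1\}\times[0,1]\cup\{0\}\times[0,\frac12]$.
- (b) $\mathrm{Crit}=1$ *at the points of* $\Gamma_B\setminus\{D=0\}$ *other than* $\nu_\star$ *and* $(-2,2)$.
- (c) $\mathrm{Crit}\ge1$ *on* $\{0\}\times[\frac14,2]$.
- (d) $\mathrm{Crit}=2$ *at* $\nu_\star$ *and at* $(-2,2)$.
- (e) *The local bifurcation values at the interior contain a* $\mathscr C^1$ *curve that ends at* $\nu_\star$ *tangentially to* $\Gamma_B$*, and a continuous curve that ends at* $(-2,2)$ *with an exponentially flat contact with* $\{F=2\}$.

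**Remark 1.2.** In [14] the criticality is defined assuming that $\Pi_\nu$ is continuous at $\nu_0$. This fails on $\{0\}\times(\frac12,1]$. There $\Pi_{\nu_0}$ is a parabola, whereas for $-1<D<0$ and $0\le F\le1$ the closed orbits fill the half-plane $x<1$. The formula in Definition 1.1 still makes sense, and we prove (c) for it as written.

The proof in [14] expands the Dulac time of a hyperbolic saddle to fourth order, by means of a theory developed in three companion papers. It also uses saddle-node normal forms, the ideal of period constants from [2], and a hypergeometric inequality verified with computer algebra. Several parts of the statement are older, and most of them enter that proof as quotations:

- The curve $\Gamma_B$ comes from [10], where bifurcations are excluded away from it and from certain lines.
- Those lines are studied in [8, 9, 12, 13, 18, 19], and the half-line $F=-D>1$, with the point $(-2,2)$, in [11].
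- Criticality one on arcs of $\Gamma_B$ is proved in [15, 16, 17].

We use none of these results. The method closest to ours is that of Mañosas, Rojas and Villadelprat [6, 7], applied to Loud's centers in [15, 16, 17]. From there come the passage to a potential (see also [4]) and the use of Euler operators that commute with the Abel integral. Lower bounds by a change of sign appear in [10, 13]. Dividing the remainder at an isochrone, in Bautin's manner, is an idea of [14], and the hypergeometric coefficients occur in [14, 16].

Three observations make the proof short:

- Nearly everywhere in the square $(-1,0)\times[0,1]$, it is enough that a certain integrand has a fixed sign and is not integrable. This condition is insensitive to resonances and saddle-nodes.
- For $F>1$ the singular part of the width is a convergent series, which can be integrated term by term.
- The hypergeometric inequality can be replaced by the convexity of $\mu\mapsto v^{-\mu}$.

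Besides classical formulas for ${}_2F_1$, we quote two facts. A closed orbit of a quadratic system bounds a convex region [3]. The center of $X_\nu$ is isochronous exactly for $\nu=(0,1)$, $(0,\frac14)$, $(-\frac12,\frac12)$ and $(-\frac12,2)$ [5].

Section 2 translates the problem in terms of the energy. Section 3 treats most parameters. Section 4 treats the two horizontal sides of $\Gamma_B$, which contain isochrones, and the two points of criticality two. Theorem A is deduced in Section 5. The appendix contains the study of two coefficients.

## 2. Criticality and energy

Put $a=1+D$, $b=1+2D$, $c=-D$, $u=1-x$ and
$$g(u)=(1-u)(a+cu)=a-bu-cu^2 .$$
The system becomes $\dot u=uy$, $\dot y=g(u)+Fy^2$. On the invariant half-plane $u>0$ it has the first integral
$$H=u^{-2F}y^2+U(u),\qquad U(u)=-2\int_1^ug(t)\,t^{-2F-1}dt .$$
The potential $U$ has a nondegenerate minimum at $u=1$. The *left end* of this well is $-a/c$ if $D<-1$, and $0$ otherwise. The *right end* is $-a/c$ if $D>0$, and $\infty$ otherwise. Their heights are
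$$E_-=2\int_0^1\max(g,0)\,t^{-2F-1}dt,\qquad E_+=2\int_1^\infty\max(-g,0)\,t^{-2F-1}dt .$$
The period annulus is the union of the ovals $H=E$ around the center with $0<E<E^*:=\min(E_-,E_+)$.

The maps $\nu\mapsto E_\pm\in(0,\infty]$ are continuous outside $\{-1,0\}\times[0,1]$, and so are their restrictions to $\{D\ge0\}$. This follows from Fatou's lemma where they are infinite, and from dominated convergence elsewhere.

If $F>1$ and $D\le0$, then
$$E_+-U(u)=u^{-2F}Q(u),\qquad Q(u)=\frac{c}{F-1}u^2+\frac{2b}{2F-1}u-\frac aF .\tag{2.1}$$
The same holds, without the quadratic term, if $D=0$ and $F>\frac12$. For $F>1$ and $D<-1$, evaluation at $u=-a/c$ gives
$$\eta:=E_+-E_-=-\frac{(-a/c)^{1-2F}}{F(F-1)(2F-1)}\,(F+D).\tag{2.2}$$

Let $u_-(E)<1<u_+(E)$ be the solutions of $U=E$ in the well. Put $\ell_\pm(E)=\big|\int_1^{u_\pm}t^{-F-1}dt\big|$ and $\ell=\ell_-+\ell_+$. These functions are analytic in $(\sqrt E,\nu)$, also at $E=0$. Half of the period is
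$$T(E)=\int_{u_-}^{u_+}\frac{u^{-F-1}du}{\sqrt{E-U}}=T_-+T_+,\qquad T_\pm(E)=\int_0^E\frac{\ell_\pm'(e)\,de}{\sqrt{E-e}} .\tag{2.3}$$

**Conventions.** Given $\nu_0=(D_0,F_0)$, a subscript $0$ on $b$ or $\lambda$ denotes the value at $\nu_0$. A property holds *near the boundary* if it holds for $E_0<E<E^*(\nu)$ and $\nu\approx\nu_0$, for some $E_0<E^*(\nu_0)$. Limits and the symbols $O,o,\sim,\asymp$ refer to the joint limit $(E,\nu)\to(E^*(\nu_0),\nu_0)$. Here $f_1\asymp f_2$ means that $f_1/f_2$ lies between two positive constants. The letter $\upsilon$ denotes an arbitrarily small positive number.

Finally, $S_\pm$ is the set of those $\nu$ for which $\pm T'(E;\nu)>0$ for all $E$ close to $E^*(\nu)$.

**Lemma 2.1.** *Let $\nu_j\to\nu_0$, and let $\gamma_j\subset\mathscr P_{\nu_j}$ be an orbit of energy $E_j$. If $E_j\to E^*(\nu_0)$, then $d_H(\gamma_j,\Pi_{\nu_0})\to0$. The converse holds if $E^*$ is continuous at $\nu_0$.*

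**Proof.** Identify the plane with an open hemisphere by central projection, and let $\Omega$ be $\mathscr P_{\nu_0}$ together with the center. Let $K$ be a Hausdorff limit of a subsequence of the convex discs bounded by the $\gamma_j$. It is convex and contains $\Omega$. Hence it is the closure of its interior, and $\gamma_j\to\partial K$ along the subsequence.

The interior of $K$ lies in the half-plane $u>0$, and $H(\cdot\,;\nu_0)\le E^*(\nu_0)$ on it. If it were larger than $\Omega$, it would contain a point of $\partial\Omega$. There $H=E^*(\nu_0)$, so $H$ would have a local maximum. This is impossible because $H$ is strictly convex in $y$. Thus $\partial K=\partial\Omega$, which projects onto $\Pi_{\nu_0}$.

If the converse failed, a subsequence of $E_j$ would have a limit below $E^*(\nu_0)$. The corresponding orbits would tend to an oval or to the center. ∎

**Lemma 2.2.**

- (a) *If $E^*$ is continuous at $\nu_0$ and $T'(\cdot\,;\nu)$ has at most $n$ isolated zeros near the boundary, then $\mathrm{Crit}(\nu_0)\le n$.*
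- (b) *Let $\mathcal B$ be a disc or half-disc centered at $\nu_0\in\mathcal B$ on which $E^*$ is continuous. If $\nu_0$ is in the closure of both $S_+\cap\mathcal B$ and $S_-\cap\mathcal B$, then $\mathrm{Crit}(\nu_0)\ge1$.*

**Proof.** Part (a) follows from Lemma 2.1. For (b), fix $E_0<E^*(\nu_0)$ and shrink $\mathcal B$ so that $E^*>E_0$ on it. Consider the pairs $(E,\nu)$ with $E_0<E<E^*(\nu)$ and $\nu\in\mathcal B$ not isochronous. They form a connected set on which $T'$ takes both signs. So $T'$ has a zero there, which is isolated in $E$ by analyticity. Now let $E_0\to E^*(\nu_0)$, shrink $\mathcal B$ to $\nu_0$, and apply Lemma 2.1. ∎

The operators $\Theta=E\partial_E$ and $\mathcal Af(E)=\int_0^1f(Et)(1-t)^{-1/2}dt$ commute. By (2.3), $T=(\sqrt E\,\mathcal A\ell)'$. Since $E^2\partial_E^2=\Theta(\Theta-1)$, we obtain
$$E^{3/2}\,T'=\mathcal A\psi,\qquad \psi:=(\Theta^2-\tfrac14)\ell .\tag{2.4}$$

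**Lemma 2.3.** *Let $f(E;\nu)$ be continuous for $0\le E<E^*(\nu)$ and nonnegative near the boundary. If $\int_0^{E^*(\nu_0)}f(e;\nu_0)\,de=\infty$, then $\mathcal Af>0$ near the boundary.*

**Proof.** We have $E\mathcal Af=\int_0^Ef(e)(1-e/E)^{-1/2}de$. Suppose that $f\ge0$ for $e>E_0$. The contribution of $[0,E_0]$ stays bounded in the limit. For any fixed $E_1\in(E_0,E^*(\nu_0))$, the rest is eventually at least $\int_{E_0}^{E_1}f(e;\nu)\,de$. Hence $E\mathcal Af\to+\infty$. ∎

## 3. The period function near the outer boundary

### 3.1. Study of $\{F\notin[0,2]\}$, $\{D>0\}$ and $\{D<\min(-1,-F)\}$

**Proposition 3.1.** *If $\nu_0$ belongs to one of these sets, then $T'>0$ near the boundary.*

**Proof.** Here $E^*(\nu_0)<\infty$. On a side with $E_\pm(\nu_0)>E^*(\nu_0)$, the function $\ell_\pm$ is analytic at the limit point. On a side with $E_\pm(\nu_0)=E^*(\nu_0)$, the point $u_\pm$ tends to the end of the well. By the formulas for $E_\pm$ and (2.2), this end is of one of three kinds. In each of them $ug'-Fg>0$ near the boundary:

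- It is $-a/c$, where $g=0$ and $g'=1$.
- It is $0$, and $F_0<0$. Then $g(u_-)>0$, and at $\nu_0$ either $g(0)>0$ or $g'(0)=1$.
- It is $\infty$, and $F_0>2$. Then $g(u_+)<0$ and $ug'-Fg=(2-F)g+bu-2a$, and at $\nu_0$ either $c>0$ or $b=1$.

In all three cases $\ell_\pm$ is bounded and
$$\ell_\pm'=\frac{u^F}{2|g|}\to\infty,\qquad \ell_\pm''=\frac{u^{3F}(ug'-Fg)}{4|g|^3}>0 .$$
So $\psi=E^2\ell''+E\ell'-\ell/4$ is positive near the boundary, and it is not integrable because $\ell'\to\infty$. Apply (2.4) and Lemma 2.3. ∎

### 3.2. Study of $\{-1<D<0,\ 0\le F\le1\}$

Now $a,c>0$, $E\to\infty$, $u_-\to0$ and $u_+\to\infty$. Put
$$r=\frac{u^{2F}U}{g},\qquad q=\frac{ug'}{g},\qquad \rho=1-Fr,\qquad \alpha=\frac{1-F}{2F},\qquad\beta=\frac{F}{2(1-F)} .$$
Along $u=u_\pm(E)$ we have $\Theta=-\frac r2\,u\partial_u$. Differentiation, and an integration by parts in $U$, give
$$u\partial_ur=-2\rho-rq,\qquad u\partial_uq=q-q^2-\frac{2cu^2}{g},\qquad \rho=\frac{u^{2F}}{g}\int_u^1(b+2ct)\,t^{-2F}dt .\tag{3.1}$$
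For $F\ne0$ we have $\ell=(u_-^{-F}-u_+^{-F})/F$, and therefore
$$4\psi=\Psi(u_-)-\Psi(u_+),\qquad \Psi=u^{-F}\Big(r^2q-\frac{\rho^2}{F}\Big).\tag{3.2}$$

At the left end $q=-bu/a+O(u^2)$. If $F_0>0$, then also $r\sim1/F$ and $E\asymp u_-^{-2F}$.

At the right end, if $F_0<1$, then $E\asymp u_+^{2-2F}$, $r\sim-1/(1-F)$ and $q\to2$. By (3.1), $u\partial_ur$ and $u\partial_uq$ tend to $0$. So for $0<F_0<1$,
$$\Theta^i\Psi(u_+)=\Big((-\beta)^i\frac{2F-1}{F(1-F)^2}+o(1)\Big)u_+^{-F}\quad(i=0,1),\qquad u_+^{-F}\asymp E^{-\beta}.\tag{3.3}$$
If $F_0=1$, then $E$ and $r(u_+)$ are $O(u_+^\upsilon)$. Hence $\Psi(u_+)$ and $\Theta\Psi(u_+)$ are $O(u_+^{-1/2})=O(E^{-2})$, which will be negligible.

**Proposition 3.2.** *Let $-1<D_0<0$. Near the boundary the following holds.*

- (a) *If $0\le F_0<\frac12$, then $T'>0$.*
- (b) *If $\frac12<F_0\le1$ and $b_0\neq0$, then $T'$ has the sign of $-b_0$.*
- (c) *If $\frac12<F_0\le1$ and $b_0=0$, then $T'$ has at most one zero.*

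**Proof.** (a) Suppose first that $F_0>0$. At the left end $\rho=O(u^{2F})$, so $\Psi(u_-)=O(E^{-\alpha}+E^{-3/2})$. Since $\beta<\frac12<\alpha$, (3.3) gives $\psi\asymp E^{-\beta}$. Lemma 2.3 applies.

Suppose now that $F_0=0$. At the left end $r=O(u^{-1/4})$ and $q=O(u)$. Moreover $\rho=u^{2F}(1+O(F))$, because $\int_u^1(b+2ct)\,dt=g(u)$. Thus $\Psi(u_-)=-u_-^{3F}(1/F+O(1))$. At the right end $r$ and $q$ are bounded, so $\Psi(u_+)=-u_+^{-F}(1/F+O(1))$. With $L=-\log(u_-^3u_+)$ this gives
$$4\psi=\max(u_-^{3F},u_+^{-F})\Big(\int_0^Le^{-|F|t}dt+O(1)\Big),$$
which extends to $F=0$ by continuity. Here $L\to+\infty$, because $u_+=O(E)$ and $E=O(1/u_-)$. So the bracket tends to $+\infty$, and Lemma 2.3 applies again.

(b) At the left end (3.1) gives $\rho=O(|b|u)+o(u)$, so
$$\Psi(u_-)=\Big(-\frac{b}{aF^2}+o(1)\Big)u_-^{1-F}.$$
Since $\alpha<\frac12$, this term dominates in (3.2), and $-b_0\psi\asymp E^{-\alpha}$. Apply Lemma 2.3.

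(c) At the left end $\rho$, $q$ and $u\partial_ur$ are now all $o(u)$. By (3.1),
$$F^2u^F\Psi=q+o(u^2),\qquad F^2u^F\,u\partial_u\Psi=(1-F)q-\frac{2c}{a}u^2+o(u^2).$$
As $\Theta=-(\frac1{2F}+o(u))\,u\partial_u$, the terms in $q$ cancel in $(\Theta+\alpha)\Psi$, and
$$(\Theta+\alpha)\Psi(u_-)\sim\frac{c}{aF^3}u_-^{2-F}\asymp E^{1/2-1/F}.$$
Since $\beta>\alpha$, (3.3) shows that the right end contributes to $(\Theta+\alpha)\psi$ with the same sign. Hence
$$(\Theta+\alpha)\psi\asymp E^{1/2-1/F}+E^{-\beta},$$
where the last term is omitted if $F_0=1$. The first term is not integrable if $F\ge\frac23$, and the second is not integrable if $F\le\frac23$. By Lemma 2.3, $(\Theta+\alpha)\mathcal A\psi>0$. So $E^{\alpha+3/2}T'$ is strictly increasing. ∎

### 3.3. Study of $\{1<F<2,\ -F\le D<0\}$

Let $\mathrm B$ be the beta function. For $\sigma<n$ put
$$\Lambda_n(\sigma)=\mathrm B(n-\sigma,\tfrac12)\prod_{i=0}^n(\sigma+\tfrac12-i).$$
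Then $\Lambda_{n+1}(\sigma)=(\sigma-n)\Lambda_n(\sigma)$, so the expansions below are termwise derivatives of one another.

**Lemma 3.3.** *Fix a side. Suppose that $E_\pm$ is analytic at $\nu_0$ and that*
$$\ell_\pm(E_\pm-k)=\mathrm{const}-\zeta(k),\qquad\zeta(k)=\sum_{j\ge0}C_jk^{1/2+j\lambda},$$
*where $\lambda(\nu)>0$ is analytic and $\sum C_j(\nu)s^j$ is analytic at $(0,\nu_0)$. Let $n\ge1$, $N\geq 0$, $N\lambda_0<n$ and $\mu=(N+1)\lambda_0-n$. Then for small $h>0$,*
$$\frac{d^n}{dh^n}T_\pm(E_\pm-h)=\sum_{j=0}^NC_j\Lambda_n(j\lambda)\,h^{j\lambda-n}+\mathcal R .$$
*The remainder is holomorphic in $\nu$ on a complex neighbourhood of $\nu_0$. There it is continuous up to $h=0$ if $\mu>0$, and it is $O(h^{\mu-\upsilon})$ if $\mu\le0$.*

**Proof.** Fix a small $h_0$ and work modulo functions that are analytic at $(h,\nu)=(0,\nu_0)$. By (2.3), $T_\pm(E_\pm-h)$ equals $\int_0^{h_0-h}\zeta'(h+t)\,t^{-1/2}dt$. So its $n$-th derivative equals $\int_0^{h_0-h}\zeta^{(n+1)}(h+t)\,t^{-1/2}dt$.

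For the terms with $j\le N$ we may extend the integral to $\infty$, and this gives the stated sum. The rest of $\zeta^{(n+1)}(k)$ is $O(k^{\mu-\upsilon-1/2})$, also for complex $\nu$. The assertion on $\mathcal R$ follows by dominated convergence if $\mu>0$, and by rescaling $t$ by $h$ if $\mu\le0$. ∎

We call this formula *the expansion $(n,N)$*. It applies in three situations.

**(I)** *The right end, for $F>1$ and $D<0$.* Put $\lambda=1/(2F-2)$, $v=1/u$ and $S(v)=v^2Q(u)$. By (2.1), the level $k=E_+-U(u)$ satisfies
$$k^\lambda=vS(v)^\lambda,\qquad \zeta=\frac{u^{-F}}F=\frac1F\,k^{1/2+\lambda}S(v)^{-1/2-\lambda}.$$
Since $S(0)>0$, $v$ is an analytic function of $k^\lambda$. Thus $C_0=0$ and $C_1>0$. Since $S'(0)=2b/(2F-1)$, $C_2$ is $-b$ times a positive analytic function.

**(II)** *The right end, for a fixed $\nu$ with $D=0$ and $F>\frac12$.* The same two formulas hold with $\lambda=1/(4F-2)$ and $v=u^{-1/2}$. Again $C_0=0$ and $C_1>0$.

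**(III)** *The left end, for $D<-1$.* It is a nondegenerate maximum of $U$, so the lemma applies with exponent $\frac12$ and $C_0>0$.

From now on $\lambda$ and $C_j$ refer to the right end. We write $\tau(h)=T(E_+-h)=\tau_-+\tau_+$, so that $\tau'=-T'$. If $D_0>-F_0$, then $E_->E_+$ and $\tau_-$ is analytic at $(0,\nu_0)$. If $D_0=-F_0$, then $\tau$ is defined for $h>\max(0,\eta)$. In that case (III) gives a constant $A>0$ with
$$\tau_-^{(n)}\sim(-1)^n(n-1)!\,A\,(h-\eta)^{-n}\qquad(n\ge1).\tag{3.4}$$

For $D>-F$, the function $\tau$ is $\mathscr C^n$ up to $h=0$ if $\lambda>n$. It is also $\mathscr C^2$ if $\lambda=\frac32$, because $\Lambda_2(\frac32)=0$. The next result is proved in the appendix.

**Lemma 3.4.**

- (a) *For $1<F<\frac32$ and $-F<D<0$, $\tau'(0)$ has the sign of $D-\mathcal G(F)$, where $\mathcal G$ is analytic and $-F<\mathcal G(F)<-\frac12$. On the graph of $\mathcal G$ we have $\partial_D\tau'(0)>0$.*
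- (b) *On this graph, $\tau''(0)>0$ if $F<\frac54$, and $\tau''(0)<0$ if $F=\frac43$.*
- (c) *If $D=0$ and $\frac12<F<\frac34$, then $\tau'(0)>0$.*

**Proposition 3.5.** *Let $1<F_0<2$ and $-F_0\le D_0<0$. Near the boundary the following holds.*

- (a) *If $D_0\ne\mathcal G(F_0)$, then $T'$ has the sign of $\mathcal G(F_0)-D_0$.*
- (b) *If $D_0=\mathcal G(F_0)$ and $\nu_0\neq\nu_\star$, then $T'$ has at most one zero.*

**Proof.** Suppose first that $F_0<\frac32$, that is, $\lambda_0>1$. Then $\tau_+'$ is continuous up to $h=0$. So (a) follows from Lemma 3.4(a) if $D_0>-F_0$, and from (3.4) if $D_0=-F_0$.

For (b) we show that $\tau''\neq0$. If $\lambda_0>2$, this follows from Lemma 3.4(b) by continuity. If $\lambda_0\le2$ and $\lambda_0\ne\frac32$, the expansion $(3,1)$ gives $\tau'''\sim C_1\Lambda_3(\lambda)h^{\lambda-3}$ with $\Lambda_3(\lambda_0)\ne0$. Since $h^{\lambda_0-3}$ is not integrable at $0$, we get $|\tau''|\to\infty$.

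Suppose next that $\frac12<\lambda_0\le1$. The expansions $(1,0)$ and $(2,1)$ give
$$\tau_+'=O(h^{\lambda_0-1-\upsilon}),\qquad-\tau_+''\asymp h^{\lambda-2}.$$
Integrating the second estimate yields $\tau_+'\to+\infty$, which proves (a). In case (b) we have $D_0=-F_0$. At a zero of $\tau'$, (3.4) gives
$$\tau_-''\asymp(\tau_-')^2=(\tau_+')^2=o(h^{\lambda-2}).$$
So $\tau''<0$ at every zero of $\tau'$, and there is at most one. ∎

### 3.4. Study of $\{D=0,\ \frac14<F<1\}$

**Proposition 3.6.** *If $F\in(\frac14,1)\setminus\{\frac12,\frac34\}$, then $(0,F)\in S_-$.*

**Proof.** In this proof $\nu$ is fixed. For $F>\frac12$ we are in situation (II). If $F<\frac34$, use Lemma 3.4(c). If $F>\frac34$, then $\frac12<\lambda<1$ and $\tau'\sim C_1\Lambda_1(\lambda)h^{\lambda-1}>0$.

For $F<\frac12$ we have $E^*=\infty$, and (3.2) remains valid. At the left end $-\Psi\ge-u^{-F}r^2q\asymp E^{-\alpha}$. At the right end $E\asymp u^{1-2F}$, $r\to-2/(1-2F)$ and $q\to1$, so
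$$\Psi(u_+)\sim\frac{4F-1}{F(1-2F)^2}\,u_+^{-F}\asymp E^{-F/(1-2F)}.$$
The first power is not integrable if $F\ge\frac13$, and the second is not integrable if $F\le\frac13$. Apply Lemma 2.3 to $-\psi$, with $\nu$ fixed. ∎

## 4. Distinguished cases

Each of the lines $F=\frac12$ and $F=2$ contains an isochrone, at $D=-\frac12$. Our remainders are holomorphic in $\nu$, so Cauchy's estimates allow us to divide them there.

**Proposition 4.1.** *Let $F_0=\frac12$ and $-1<D_0<0$. Near the boundary $T'$ has at most one isolated zero, and $T'>0$ if $D_0<-\frac12$.*

**Proof.** *Step 1: an expansion.* Let $\nu$ vary in a small complex ball around $\nu_0$, and let $\log u$ be complex with $|\operatorname{Im}\log u|\le|\operatorname{Re}\log u|$. The definition of $U$ gives
$$U=\frac aFu^{-2F}\big(1+O(|u|^{1-\upsilon})\big)\ \ (u\to0),\qquad U=\frac{c}{1-F}u^{2-2F}\big(1+O(|u|^{\upsilon-1})\big)\ \ (u\to\infty).$$
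By Rouché's theorem in the variable $\log u$, the functions $u_\pm$ extend holomorphically to such $\nu$ and to large $E$ with $|\arg E|<1$. They equal $(FE/a)^{-1/(2F)}$ on the left and $((1-F)E/c)^{1/(2-2F)}$ on the right, up to factors $1+O(|E|^{-1/2})$.

Put $\kappa=\alpha-\beta=\frac{1-2F}{2F(1-F)}$. Substitution in (3.2) gives
$$\psi=-k_1bE^{-\alpha}+k_2\kappa E^{-\beta}+O(|E|^{-3/4}),$$
where the $k_i(\nu)$ are holomorphic, and positive for real $\nu$. By Cauchy's estimates, $\Theta$ of the remainder obeys the same bound. Both bounds hold for all $E>0$, because $\psi$ is analytic in $(\sqrt E,\nu)$.

Since $\mathcal AE^{-\alpha}=\mathrm B(1-\alpha,\frac12)E^{-\alpha}$, formula (2.4) yields
$$Z:=E^{\alpha+3/2}T'=\delta+K_2\kappa(E^\kappa-1)+\mathcal R,\qquad\delta:=K_2\kappa-K_1b .\tag{4.1}$$
Here the $K_i$ have the same properties as the $k_i$, and $\mathcal R$ and $\Theta\mathcal R$ are holomorphic in $\nu$ and $O(E^{-1/5})$. For real $\nu$ and $E>1$ the middle term is nonnegative. So $Z>0$ if $b_0<0$.

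*Step 2: division.* We claim that
$$|\mathcal R|+|\Theta\mathcal R|=O\big((|\delta|+\kappa^2)E^{-1/5}\big).\tag{4.2}$$
This is clear if $b_0\ne0$. So let $\nu_0=(-\frac12,\frac12)$, where $(\delta,\kappa)$ are local coordinates.

The reflection $\nu^*=(-1-D,1-F)$ in $\nu_0$ satisfies $U(1/u;\nu^*)=U(u;\nu)$. By (2.3),
$$T(E;\nu)-T(E;\nu^*)=\tfrac12\oint x\,dt,$$
where the integral is taken along the orbit of $X_\nu$. If $D+F=0$, the function $p=y/(1+Dx)$ satisfies $\dot p=x\,(1+F(1-F)p^2)$. Then $x\,dt$ is exact and the integral vanishes.

Let $\partial$ denote the derivative at $\nu_0$ along the line $D+F=0$. We have shown that $\partial T=0$. Since $\nu_0$ is isochronous, $Z=\partial Z=0$ there. By (4.1), $\mathcal R=0$ and $\partial\delta+\partial\mathcal R=0$ at $\nu_0$. Letting $E\to\infty$ gives $\partial\delta=0$, and hence $\partial\mathcal R=0$. So $\mathcal R$ and $\partial_\kappa\mathcal R$ vanish at $\nu_0$ for all $E$. Taylor's formula and Cauchy's estimates give (4.2).

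*Step 3: counting.* At a zero of $Z$, (4.1) and (4.2) give $\delta=O(\kappa^2E^{1/10})$. If $\kappa=0$, then $\delta=0$ and $Z\equiv0$. Otherwise
$$\Theta Z=\kappa^2\big(K_2E^\kappa+O(E^{-1/10})\big)>0$$
at every zero, so there is at most one. ∎

Now let $F_0=2$, so that $\lambda_0=\frac12$. Since $\Lambda_2(1)<0$, the expansions $(1,1)$, $(2,2)$ and $(3,2)$ give
$$\tau_+'=\varepsilon h^{\lambda-1}+w,\quad w=O(h^{-\upsilon}),\quad w'=Kb\,h^{2\lambda-2}+\mathcal R,\quad|\mathcal R|+|h\mathcal R'|=O(h^{-3/5}).\tag{4.3}$$
Here $K$ and $\varepsilon/(2-F)$ are positive analytic functions of $\nu$. Put $\omega=\int_h^1k^{2\lambda-2}dk$. Then $\omega\to\infty$, $\omega=O(h^{-\upsilon})$ and $h^{2\lambda-1}=1-(2\lambda-1)\omega$.

**Proposition 4.2.** *If $F_0=2$ and $-2<D_0<0$, then $T'$ has at most one isolated zero near the boundary.*

**Proof.** Absorb the analytic function $\tau_-'$ into $w$, and put $\sigma=|\varepsilon|+|b|$. Then $\mathcal R=O(\sigma h^{-3/5})$, and $w(h_1)=O(\sigma)$ for a fixed small $h_1$. This is clear if $b_0\neq0$. If $b_0=0$, it follows from Cauchy's estimates, because $w\equiv0$ at the isochrone and $\sigma\asymp|\nu-\nu_0|$. Integration gives $w=-Kb\,\omega+O(\sigma)$.

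At a zero of $\tau'$ we have $\varepsilon=-h^{1-\lambda}w=o(\sigma)$, so $\sigma=O(|b|)$. If $b=0$, then $\nu$ is the isochrone. Otherwise
$$h\tau''=(1-\lambda)w+hw'=-b\,\big(K\lambda\omega+O(1)\big)$$
has the same sign at all zeros, so there is at most one. ∎

**Proposition 4.3.** *Let $\nu_0$ be $\nu_\star$ or $(-2,2)$. Then $\mathrm{Crit}(\nu_0)=2$, and a curve $\Delta$ of local bifurcation values at the interior ends at $\nu_0$. At $\nu_\star$ it is $\mathscr C^1$ and tangent to $\Gamma_B$. At $(-2,2)$ it satisfies $\log(F-2)\sim-C/(D+2)$ for some $C>0$.*

**Proof.** In both cases we prove two facts.

1. The function $\tau'$ has at most two zeros near the boundary.
2. For $\nu$ in an open set containing a curve $\Delta$ of the stated shape, $\tau'$ has a nondegenerate local maximum at a point $\hat h(\nu)$ that tends to $0$ as $\nu\to\nu_0$. Its value $M(\nu)$ changes sign across $\Delta$.

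These facts suffice. On $\Delta$ the function $\tau'$ has a double zero. On one side of $\Delta$ it splits into two zeros, so $\mathrm{Crit}(\nu_0)=2$ by Lemmas 2.1 and 2.2(a). On the other side it disappears, which rules out the isotopy of Definition 1.1.

We shall use that $\nabla M=(\partial_\nu\tau')(\hat h)$, because $\tau''(\hat h)=0$.

*The point $\nu_\star$.* Here $\lambda_0=\frac32$. The expansions $(2,1)$ and $(3,1)$ give
$$h^{2-\lambda}\tau''=C_1\Lambda_2(\lambda)+h^{2-\lambda}f,$$
where $f$ is continuous up to $h=0$ and $hf'\to0$. By Lemma 3.4(b), $f(0;\nu_\star)<0$. So the right-hand side has negative derivative, and Rolle's theorem gives the first fact.

The constant $C_1\Lambda_2(\lambda)$ has the sign of $\frac43-F$. Hence for $F<\frac43$ there is a maximum $\hat h$, and $\hat h\to0$ as $F\uparrow\frac43$, uniformly in $D$. By the expansion $(1,0)$ and Cauchy's formula, $\tau'$ and $\partial_\nu\tau'$ are continuous up to $h=0$. So $M-\tau'(0)$ and its gradient tend to $0$ as $F\uparrow\frac43$.

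By Lemma 3.4(a), the set $\{M=0\}$ is then a graph $D=\mathcal H(F)$, $F<\frac43$, on which $\partial_DM>0$. Moreover $\mathcal H\to\mathcal G(\frac43)$ and $\mathcal H'=-\partial_FM/\partial_DM\to\mathcal G'(\frac43)$. This graph is $\Delta$.

*The point $(-2,2)$.* We use (3.4) and (4.3), with $b_0=-3$. The pair $(\varepsilon,\eta)$ is a system of local coordinates.

Suppose that $\varepsilon\ge0$. Then $\tau_+''\le w'\sim Kb\,h^{2\lambda-2}$. At a zero of $\tau'$ we have $\tau_-''\asymp(\tau_+')^2=o(h^{2\lambda-2})$. So $\tau''<0$ at every zero, and there is at most one.

Suppose that $\varepsilon<0$. At a zero of $\tau'$,
$$(h-\eta)^{-1}\asymp\tau_+'<w=O(h^{-\upsilon}).$$
This forces $\eta<0$ and $h<\eta^4$. On the interval $(0,\eta^4)$ we have $h-\eta>h^{1/4}$, so $\tau_-''$ and $h\tau_-'''$ are $O(h^{-1/2})$. Absorbing $\tau_-''$ into $\mathcal R$, we get on this interval
$$h^{2-\lambda}\tau''=(1-\lambda)|\varepsilon|+Kb\,h^\lambda+h^{2-\lambda}\mathcal R .$$
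The right-hand side has negative derivative, which proves the first fact.

Consider the cusp $\eta<0$, $-|\eta|^3\le\varepsilon<0$. There the right-hand side is negative at $h=\eta^4$. So the maximum $\hat h$ exists, and $\hat h^\lambda\asymp|\varepsilon|$. Since $2\lambda-1=O(\varepsilon)$, we have $(2\lambda-1)\log\hat h\to0$. Hence $\varepsilon\hat h^{\lambda-1}=O(1)$ and $\omega(\hat h)\sim2\log(1/|\varepsilon|)$. Using $w=-Kb\,\omega+O(1)$ and (3.4), we obtain
$$M=(6K+o(1))\log\frac1{|\varepsilon|}-\frac{A+o(1)}{|\eta|},$$
uniformly in the cusp as $\eta\to0$. So $M<0$ at $\varepsilon=-|\eta|^3$, and $M\to+\infty$ as $\varepsilon\uparrow0$.

The bounds on $w$ and on $\tau_-'$, viewed as a function of $h-\eta$, hold for complex $\nu$. Cauchy's estimates at fixed $\eta$ therefore give
$$\partial_\varepsilon M=\hat h^{\lambda-1}\big(1+O(\varepsilon\log\hat h)\big)+O(\hat h^{-1/4})>0 .$$
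Thus $\{M=0\}$ is a continuous graph $\varepsilon=\varepsilon(\eta)$, along which $\log|\varepsilon|\sim-A/(6K|\eta|)$. This graph is $\Delta$. Its shape follows from $F-2\asymp|\varepsilon|$ and (2.2). ∎

## 5. Proof of Theorem A

The propositions of Sections 3 and 4 cover every parameter outside $\{-1\}\times[0,1]$ and $\{0\}\times[0,2]$, and $E^*$ is continuous at all of them.

Let $\nu_0$ be as in (a). By Propositions 3.1, 3.2, 3.5 and 4.1, $T'$ does not vanish near the boundary. It is negative if $\nu_0$ belongs to
$$\mathcal W=\{\tfrac12<F<2,\ \mathcal G(F)<D<0\},$$
and positive otherwise. Lemma 2.2(a) gives (a).

In particular $\mathcal W\subset S_-$, and the other parameters in (a) belong to $S_+$. So $\Gamma_B$ lies in the closure of both sets. Lemma 2.2(b) gives $\mathrm{Crit}\ge1$ on $\Gamma_B\setminus(\{0\}\times[\frac12,1])$. Together with the upper bounds in Propositions 3.2(c), 3.5(b), 4.1 and 4.2, this proves (b). It also proves (c) for $F_0>1$.

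Let $\nu_0\in\{0\}\times[\frac14,1]$. We apply Lemma 2.2(b) to a half-disc in $\{D\ge0\}$. Its points with $D>0$ belong to $S_+$ by Proposition 3.1. Points of $S_-$ accumulate at $\nu_0$ along $D=0$ by Proposition 3.6. This completes (c).

Assertions (d) and (e) are Proposition 4.3. ∎

## Appendix A. Proof of Lemma 3.4

### A.1. A formula for the coefficients

Let $u_1=u_-(E_+)$, which is the largest root of $Q$. By (2.1), (2.3) and Fubini's theorem, for $s>0$,
$$\int_0^{E_+}\tau(h)h^{s-1}dh=\mathrm B(s,\tfrac12)\,I(s),\qquad I(s)=\int_{u_1}^\infty u^{-2Fs-1}Q(u)^{s-1/2}du .$$
Suppose that $\tau$ is $\mathscr C^n$ up to $0$. Subtracting its Taylor polynomial, we see that the left-hand side extends meromorphically to $\operatorname{Re}s>-n$. Its product with $s+n$ tends to $\tau^{(n)}(0)/n!$ as $s\downarrow-n$. The residue of $\mathrm B(s,\frac12)$ at $-n$ is positive. Hence $\tau^{(n)}(0)$ is a positive constant times $I(-n)$, whenever the continuation of $I$ is regular there.

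We substitute $u=u_1/v$ in $I$. If $D=0$, then $I(s)$ is a positive multiple of $\mathrm B((2F-1)s+\frac12,s+\frac12)$. At $s=-1$ this equals $\Gamma(\frac32-2F)\Gamma(-\frac12)/\Gamma(1-2F)$, which is positive for $\frac12<F<\frac34$. This proves (c).

Let $1<F<\frac32$ and $-F<D<0$, and put $m=2F-2\in(0,1)$. The second root of $Q$ is $zu_1$, where
$$\frac{1+z}{1-z}=-\frac{2b\sqrt{F(F-1)}}{\sqrt{(2F-1)^2-b^2}} .$$
So $D\mapsto z$ is a decreasing diffeomorphism from $(-F,0)$ onto $(-\infty,1)$, and $z=-1$ at $D=-\frac12$. Put
$$J(\mu,p)=\int_0^1v^{-\mu}R^{-p}\,dv,\qquad R=(1-v)(1-zv).$$
This function extends meromorphically in $(\mu,p)$, with poles only where $\mu$ or $p$ is a positive integer. Up to a positive analytic factor, $I(s)$ is $J(-ms,\frac12-s)$. Thus, up to such factors,
$$\tau'(0)=J(m,\tfrac32),\qquad\tau''(0)=J(2m,\tfrac52).$$
Euler's integral and Euler's transformation [1, §2.2] give
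$$J(\mu,p)=\mathrm B(1-\mu,1-p)\,(1-z)^{1-2p}\,{}_2F_1(2-\mu-2p,\,1-p;\,2-\mu-p;\,z).\tag{A.1}$$

### A.2. The zero of the first coefficient

By analytic continuation in $p$,
$$\partial_z\big[(1-z)^{3/2}J(m,\tfrac32)\big]=-\tfrac32\sqrt{1-z}\int_0^1v^{-m}(1-v)^{-1/2}(1-zv)^{-5/2}dv<0 .$$
At $z=-1$ we have $J(m,\frac32)=\frac12\mathrm B(\frac{1-m}2,-\frac12)>0$. At $z=0$ it equals $\mathrm B(1-m,-\frac12)$, which has the sign of $m-\frac12$. If $m>\frac12$, then (A.1) and Gauss's value of ${}_2F_1$ at $1$ [1, §2.2] give $(1-z)^2J(m,\frac32)\to-4$ as $z\to1$.

So there is exactly one zero. It is simple, lies in $(-1,1)$, and has the sign of $m-\frac12$. This proves (a). From now on $z$ denotes this zero.

### A.3. The second coefficient for $F<\frac54$

Here $0<m<\frac12$ and $-1<z<0$. Put $\phi(\mu)=J(\mu,\frac32)$. Since $\phi(m)=0$, for $\mu<1$ we have the convergent integral
$$\phi(\mu)=\int_0^1(v^{-\mu}-v^{-m})R^{-3/2}dv .$$
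Hence $\phi'>0$ and $\phi$ is strictly convex on $(-\infty,1)$.

For very negative $\mu$ and $p$, the derivatives of $v^{-\mu}R^{-p}$ and $v^{-\mu}R'R^{-p}$ have integral zero on $[0,1]$. We continue these two identities to $p=\frac12$ and $p=\frac32$ respectively, and use $R'^2=(1-z)^2+4zR$. This gives
$$\mu\,\phi(\mu+1)=(\mu+\tfrac12)(1+z)\phi(\mu)-(\mu+1)z\,\phi(\mu-1),\tag{A.2}$$
$$\tfrac32(1-z)^2J(\mu,\tfrac52)=(1+z)\,\mu\,\phi(\mu+1)-2(\mu+2)z\,\phi(\mu).\tag{A.3}$$

Taking $\mu=m-1$ in (A.2) yields
$$(\tfrac12-m)(1+z)\,|\phi(m-1)|=m|z|\,|\phi(m-2)| .$$
By convexity, $|\phi(m-2)|<2|\phi(m-1)|$. So $(1-2m)(1+z)<4m|z|$, that is,
$$1+z<2m(1+|z|)<4m .$$
Now combine (A.2) and (A.3) at $\mu=2m$:
$$\tfrac32(1-z)^2J(2m,\tfrac52)=\big[(2m+\tfrac12)(1+z)^2+4(1+m)|z|\big]\phi(2m)+(2m+1)|z|(1+z)\,\phi(2m-1).$$
The tangent line at $m$ gives $\phi(2m)>m\phi'(m)$ and $\phi(2m-1)>(m-1)\phi'(m)$. So the right-hand side exceeds
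$$|z|\,\phi'(m)\big[4m(1+m)-(2m+1)(1-m)(1+z)\big].$$
This is positive, because $1+z<4m$ and $(2m+1)(1-m)<1+m$. Hence $\tau''(0)>0$.

### A.4. The second coefficient for $F=\frac43$

Here $m=\frac23$ and $0<z<1$. By (A.1), $z$ is the only zero of
$${}_2F_1(-\tfrac53,-\tfrac12;-\tfrac16;z)=1-5z+z^2+\cdots,$$
and $\tau''(0)$ has the sign of
$$\mathrm B(-\tfrac13,-\tfrac32)\;{}_2F_1(-\tfrac{13}3,-\tfrac32;-\tfrac{11}6;z)=\tfrac1{11}\mathrm B(-\tfrac13,-\tfrac32)\,\big(11-39z+39z^2-91z^3+\cdots\big).$$
In these two series the ratios of consecutive coefficients are
$$\frac{(n-\frac53)(n-\frac12)}{(n-\frac16)(n+1)}\qquad\text{and}\qquad\frac{(n-\frac{13}3)(n-\frac32)}{(n-\frac{11}6)(n+1)} .$$
They have modulus less than $1$ for $n\ge2$ and $n\ge3$ respectively.

At $\frac14$ the first series is therefore at most $1-\frac54+\frac1{12}<0$, so $z<\frac14$. The last bracket is then at least
$$(11-39z)+z^2\Big(39-\frac{91z}{1-z}\Big)>0 .$$
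Since $\mathrm B(-\frac13,-\frac32)=\Gamma(-\frac13)\Gamma(-\frac32)/\Gamma(-\frac{11}6)<0$, we conclude that $\tau''(0)<0$. This completes (b). ∎
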